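\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumitem,fullpage}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{claim}[thm]{Claim}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\newcommand{\one}{\mathbf 1}
\newcommand{\tp}{^{\mathsf T}}
\newenvironment{steps}{\begin{enumerate}[label=\textbf{Step \arabic*.},wide=\parindent,labelindent=0pt]}{\end{enumerate}}

\begin{document}

\title{On the choice number of complete multipartite graphs with bounded part size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $\ch(G)$ for the choice number of $G$, and $K_{s*k}$ for the complete multipartite graph with $k$ parts of size $s$. Kierstead, Salmon and Wang proved $\ch(K_{4*k})=\lceil\frac{3k-1}{2}\rceil$, and Alon proved that $\ch(K_{s*k})/k$ converges for every fixed $s$. We show that $\ch(K_{s*k})=\gamma_sk+O_s(1)$ for every $s$, where $\gamma_s$ is the integrality gap of weighted set cover on $s$ points. For all sufficiently large $k$ we prove $\ch(K_{5*k})=\lceil\frac{8k-3}{5}\rceil$ and $\ch(K_{6*k})=\lceil\frac{5k-2}{3}\rceil$, and we confirm a conjecture of Noel for $k$-chromatic graphs on at most $4k$ and at most $5k$ vertices.
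\end{abstract}

\maketitle

\section{Introduction}

A \emph{list assignment} $L$ gives each vertex $v$ of a graph $G$ a finite set $L(v)$ of colors. An \emph{$L$-coloring} is a proper coloring in which every vertex receives a color from its list. The \emph{choice number} $\ch(G)$ is the least $l$ such that an $L$-coloring exists whenever all lists have size at least $l$.

This parameter goes back to Vizing \cite{Viz} and to Erd\H os, Rubin and Taylor \cite{ERT}. The latter authors asked for its value on $K_{s*k}$, the complete multipartite graph with $k$ parts of size $s$. Alon \cite{Al92} showed that it has order $k\log s$, and Gazit and Krivelevich \cite{GK} found the asymptotics for fixed $k$. For fixed $s$ the following is known.

\begin{thm}[Alon \cite{Al20}]
For every $s$ the limit $c(s)=\lim_{k\to\infty}\ch(K_{s*k})/k$ exists. Moreover $c(s)=(1+o(1))\ln s$ as $s\to\infty$.
\end{thm}

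Alon lists the values $c(1),\dots,c(4)$ and raises the problem of finding $c(s)$ for every $s$. The usual lower bound for small $s$ comes from the next example; see \cite{KSW,NWWZ}.

\begin{example}\label{ex}
For $s\ge2$ put
\[
l(s,k)=\left\lceil\frac{2(s-1)k-s+2}{s}\right\rceil=\left\lfloor\frac{(s-1)(2k-1)}{s}\right\rfloor+1 .
\]
Then $\ch(K_{s*k})\ge l(s,k)$. Indeed, divide $2k-1$ colors into $s$ classes as evenly as possible, and let the $j$-th vertex of each part have all colors outside the $j$-th class. Every list has at least $l(s,k)-1$ colors. Each part needs two colors of its own, so there is no coloring.
\end{example}

Kierstead, Salmon and Wang \cite{KSW} asked which $s$ satisfy
\begin{equation}\label{question}
\ch(K_{s*k})=l(s,k)
\end{equation}
for all $k$. They showed that such an $s$ is at most $14$, and they proved the last case of the following theorem.

\begin{thm}[Erd\H os, Rubin and Taylor \cite{ERT}; Kierstead \cite{Kie}; Kierstead, Salmon and Wang \cite{KSW}]\label{known}
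Equation \eqref{question} holds for all $k$ when $s=2$, $s=3$ and $s=4$, respectively.
\end{thm}

The best upper bounds we know of for the next two cases come from an extension of Ohba's conjecture, which was proved by Noel, Reed and Wu \cite{NRW}.

\begin{thm}[Noel, West, Wu and Zhu \cite{NWWZ}]\label{nwwz}
If $G$ has $n$ vertices and chromatic number $k$, then $\ch(G)\le\max\{k,\lceil\frac{n+k-1}{3}\rceil\}$.
\end{thm}

Thus $\ch(K_{5*k})\le2k$ and $\ch(K_{6*k})\le\lceil\frac{7k-1}{3}\rceil$. Determining $\ch(K_{s*k})$, starting with $s=5$, is posed as a problem in \cite{NWWZ}. Noel \cite{Noel} conjectured that $K_{s*k}$ has the largest choice number among $k$-chromatic graphs on at most $sk$ vertices. Theorem~\ref{nwwz} gives this for $s\le3$.

Our main result determines $\ch(K_{s*k})$, for every $s$, up to an error independent of $k$. A \emph{cover} of $[s]$ is a family of nonempty subsets with union $[s]$. A \emph{fractional cover} is a nonnegative vector $x=(x_S)$, indexed by the nonempty subsets, with $\sum_{S\ni v}x_S\ge1$ for all $v\in[s]$. For nonnegative weights $w=(w_S)$, let $\tau(w)$ be the least weight of a cover, and let $\tau^*(w)$ be the least value of $w\cdot x$ over fractional covers $x$. The \emph{integrality gap} $\gamma_s$ is the least number such that $\tau(w)\le\gamma_s\tau^*(w)$ for all $w$. It is rational, and can be computed from finitely many linear programs (see Section~2). Put $\beta_s=257s^416^s$.

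\begin{thm}\label{main}
All positive integers $s,k$ satisfy
\[
\gamma_s(k-s)\le\ch(K_{s*k})\le\lceil\gamma_s(k+\beta_s)\rceil .
\]
In particular $c(s)=\gamma_s$.
\end{thm}

For the first two open cases we remove the error term when $k$ is large. The same argument extends the bound of \cite{KSW}, for large $k$, to all $k$-chromatic graphs on at most $4k$ vertices.

\begin{thm}\label{exact}
There is $k_0$ such that the following hold for all $k\ge k_0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\ch(K_{5*k})=\lceil\frac{8k-3}{5}\rceil$ and $\ch(K_{6*k})=\lceil\frac{5k-2}{3}\rceil$.
\item If $s\in\{4,5\}$ and $G$ is a $k$-chromatic graph on at most $sk$ vertices, then $\ch(G)\le l(s,k)=\ch(K_{s*k})$.
\end{enumerate}
\end{thm}

In Section~5 we show that \eqref{question} fails for infinitely many $k$ whenever $s\ge7$. Hence, for $s\ge2$, \emph{equation \eqref{question} holds for all sufficiently large $k$ if and only if $s\le6$.} We have not settled $s=5$ and $s=6$ for the finitely many $k<k_0$. We do not compute $k_0$, and the value our method would give is very large.

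As in \cite{Kie,NWWZ,KSW}, the proof of Theorem~\ref{main} first decides which vertices will share a color and then applies Hall's Theorem. Here those decisions are made by rounding a fractional solution, and Hall's condition is checked through a single matrix inequality.

\section{Set-up}

For a nonnegative vector $x=(x_S)$, let $\nu(x)$ be the largest value of a \emph{fractional packing of covers}:
\[
\nu(x)=\max\Bigl\{\sum_Tp_T:\ p\ge0,\ \sum_{T\ni S}p_T\le x_S\text{ for all }S\Bigr\},
\]
where $T$ ranges over the covers of $[s]$. By linear programming duality,
\begin{equation}\label{dual}
\nu(x)=\min\{w\cdot x:\ w\ge0,\ \tau(w)\ge1\}.
\end{equation}
So $\nu$ is concave, homogeneous and nondecreasing. An optimal $w$ can be truncated at $1$, so changing a coordinate of $x$ by $t$ changes $\nu(x)$ by at most $|t|$.

Let $P_s$ be the polyhedron of fractional covers. Minimizing \eqref{dual} over $P_s$ gives the standard identity (compare \cite{CV})
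\begin{equation}\label{gap}
1/\gamma_s=\min\{\nu(x):x\in P_s\}.
\end{equation}
Every point of $P_s$ dominates a convex combination of vertices of $P_s$, so the minimum is attained at a vertex. Each vertex is rational and has at most $s$ nonzero coordinates. We also use Chv\'atal's bound $\gamma_s\le1+\ln s$ \cite{Chv}.

Now let $G$ be a complete multipartite graph with a list assignment $L$, and let $C$ be the union of the lists. The \emph{type} of a color $\alpha$ in a part $X$ is $\{v\in X:\alpha\in L(v)\}$. Thus $G$ is $L$-colorable if and only if the parts can be given pairwise disjoint sets of colors so that the types of the colors given to $X$ cover $X$. Let $x^X_S$ be the number of colors of type $S$ in $X$, and set $\nu(X)=\nu(x^X)$. If all lists have size at least $l$, then $x^X/l\in P_{|X|}$, and so
\begin{equation}\label{nuX}
\nu(X)\ge l/\gamma_{|X|}.
\end{equation}

Section~4 needs two known results.

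\begin{lem}[Small Pot Lemma; Kierstead \cite{Kie}, Reed and Sudakov \cite{RS}]\label{pot}
If $\ch(G)>l$, then $G$ fails to be $L$-colorable for some $L$ whose lists have size $l$ and together contain fewer than $|V(G)|$ colors.
\end{lem}

\begin{thm}[Edmonds and Fulkerson \cite{EF}]\label{matroid}
Matroids on a common finite ground set $Z$, with rank functions $r_1,\dots,r_k$, have pairwise disjoint bases if and only if $\sum_i(r_i(Z)-r_i(Z\smallsetminus W))\le|W|$ for all $W\subseteq Z$.
\end{thm}

Before turning to colorings we evaluate $\gamma_s$ for small $s$. The tool is the following recursion.

\begin{lem}\label{rec}
Let $s\ge2$ and $\kappa>1$. Suppose that for each $j\in[s-1]$ we have $\gamma_{s-j}\le g_j<\Gamma$ and
\begin{equation}\label{cond}
\bigl(\sqrt{\kappa j}-\sqrt{g_j}\bigr)^2\le s(\kappa-1)(\Gamma-g_j).
\end{equation}
Then $\gamma_s\le\Gamma$. If $\gamma_s=\Gamma$ and $x$ is a vertex of $P_s$ with $\nu(x)=1/\Gamma$, then $\sum_{S\ni v}x_S=1$ for all $v$, and \eqref{cond} is an equality for $j=|S|$ whenever $x_S>0$.
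\end{lem}

\begin{proof}
Suppose $\gamma_s\ge\Gamma$, and let $x$ be a vertex with $\nu(x)=1/\gamma_s<1$. Then $x_{[s]}<1$. In fact $x_{[s]}=0$, since otherwise $x$ is a proper convex combination of the cover $\{[s]\}$ and another point of $P_s$. By \eqref{dual} there is $w\ge0$ with $w\cdot x=1$ and $\tau(w)\ge\gamma_s$.

Fix $S$ with $x_S>0$, and put $j=|S|$ and $g=g_j$. The other sets fractionally cover $[s]\smallsetminus S$ at cost $1-w_Sx_S$. So $[s]\smallsetminus S$ can be covered at cost at most $g(1-w_Sx_S)$. Adding $S$ to this cover gives $\gamma_s\le w_S+g(1-w_Sx_S)$, that is,
\[
w_S(1-gx_S)\ge\gamma_s-g>0.
\]
In particular $gx_S<1$. Since $1+\kappa jgx_S^2\ge2\sqrt{\kappa jg}\,x_S$, we have
\[
(\kappa jx_S-1)(1-gx_S)\le\bigl(\sqrt{\kappa j}-\sqrt g\bigr)^2x_S .
\]
Together with \eqref{cond} this yields
\[
w_Sx_S\ge\frac{(\gamma_s-g)x_S}{1-gx_S}\ge\frac{(\Gamma-g)x_S}{1-gx_S}\ge\frac{\kappa|S|x_S-1}{s(\kappa-1)} .
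\]
Sum over the at most $s$ sets in the support of $x$. As $\sum_S|S|x_S\ge s$, the right side sums to at least $1$, while the left side sums to exactly $1$. So equality holds everywhere, which proves all the assertions.
\end{proof}

Let $x^*\in P_s$ have value $1/(s-1)$ on each $(s-1)$-set and value $0$ elsewhere.

\begin{lem}\label{values}
We have $\gamma_1=\gamma_2=1$, and:
\begin{enumerate}[label=\textup{(\alph*)}]
\item if $3\le s\le6$, then $\gamma_s=2-2/s$, and $x^*$ is the only vertex of $P_s$ attaining the minimum in \eqref{gap};
\item $\gamma_s\le(s+11)/10$ for all $s$, with equality only for $s\in\{4,5\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The vertices of $P_1$ and $P_2$ are integral, so $\gamma_1=\gamma_2=1$. For $s=3,\dots,8$ in turn, apply Lemma~\ref{rec} with $\kappa$ and $\Gamma$ as in the table, taking for $g_j$ the bound already obtained on $\gamma_{s-j}$. Each entry shows the left side of \eqref{cond}, rounded up, above the right side.
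\[
\renewcommand{\arraystretch}{1.05}
\begin{array}{ccc|ccccccc}
s&\kappa&\Gamma&j=1&2&3&4&5&6&7\\\hline
3&2&4/3&0.18&1\\
&&&1&1\\\hline
4&3&3/2&0.34&2.11&4\\
&&&4/3&4&4\\\hline
5&4&8/5&0.61&2.81&6.08&9\\
&&&1.5&4&9&9\\\hline
6&5&5/3&0.95&3.76&7.39&12.06&16\\
&&&1.6&4&8&16&16\\\hline
7&4&7/4&0.51&2.45&5.02&8.10&12.06&15.21\\
&&&1.75&3.15&5.25&8.75&15.75&15.75\\\hline
8&4&11/6&0.46&2.37&4.84&7.71&11.01&15.21&18.42\\
&&&2&4&5.6&8&12&20&20
\end{array}
\]
So $\gamma_s\le\Gamma$ in each row. A cover by $(s-1)$-sets has at least two members, so $\nu(x^*)\le s/(2s-2)$. Hence $\gamma_s=2-2/s$ for $3\le s\le6$. In these rows \eqref{cond} is tight only for $j=s-1$. So a minimizing vertex is supported on $(s-1)$-sets and covers each point exactly once, and therefore equals $x^*$. This proves (a), and also (b) for $s\le8$.

For $s\ge9$ we use induction, with $\kappa=9$, $\Gamma=(s+11)/10$ and $g_j=\Gamma-j/10$. Then \eqref{cond} reads $(3-\sqrt{g_j/j})^2\le4s/5$. As $1/s<g_j/j\le(s+10)/10$, the left side is at most $\max\{(3-s^{-1/2})^2,(s+10)/10\}$. This is less than $4s/5$ for $s\ge9$. So \eqref{cond} is strict for every $j$, and $\gamma_s<\Gamma$.
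\end{proof}

\section{The main theorem}

The lower bound in Theorem~\ref{main} uses the same lists on all parts, as in \cite{ERT,Kos}. The difficulty in the upper bound is that the lists on different parts may be unrelated. The next theorem overcomes this, and we will use it again in Section~4.

\begin{thm}\label{round}
Let $G$ be a complete multipartite graph whose parts have size at most $s$, and let $L$ be a list assignment for $G$. If $\nu(X)>\beta_s$ for every part $X$ and
\[
\sum_X\frac1{\nu(X)-\beta_s}\le1,
\]
then $G$ is $L$-colorable.
\end{thm}

\begin{proof}
Put $m=2^s$, $D=sm$ and $M=256D^2ms^2$, so that $m(M+1)\le\beta_s$. We work in $\mathbb R^C$, with the Euclidean norm for vectors and the Frobenius norm for matrices. For symmetric matrices, $A\preceq B$ means that $B-A$ is positive semidefinite.

\begin{steps}
\item Fix a part $X$. In the program defining $\nu(X)$ we may restrict to minimal covers, which have at most $s$ members. A basic optimal solution $p$ then uses fewer than $m$ covers. For each cover $T$ with $\lfloor p_T\rfloor>M$ create an \emph{option} $i$ of $X$, and set $n_i=\lfloor p_T\rfloor$. Let the family $\mathcal A_i$ contain, for each $S\in T$, one set of $n_i$ colors of type $S$. The constraints on $p$ allow us to choose all the sets belonging to options of $X$ pairwise disjoint. There are at most $D$ of them.

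Writing $O(X)$ for the set of options of $X$, we have
\[
N_X:=\sum_{i\in O(X)}(n_i-M)\ge\nu(X)-m(M+1)>0 .
\]
So the numbers $\lambda_X=1/N_X$ satisfy $\sum_X\lambda_X\le1$.

\item For a nonempty set $A\subseteq C$ put $u_A=\one_A/|A|$, and for an option $i$ put $Q_i=\sum_{A\in\mathcal A_i}u_Au_A\tp$. It suffices to select one option of each part so that
\begin{equation}\label{goal}
\sum_{i\text{ selected}}Q_i\preceq I .
\end{equation}
Indeed, take any $h$ of the sets in the selected families, and let $W$ be their union. Each of these sets $A$ has $u_A\cdot\one_W=1$. So \eqref{goal} gives $h\le\one_W\tp\one_W=|W|$. By Hall's Theorem the sets in the selected families have distinct representatives. The types of the representatives belonging to $X$ cover $X$, so $G$ is $L$-colorable.

\item For $i\in O(X)$ put $z_i=\lambda_X(n_i-M)$. These numbers sum to $1$ on each $O(X)$. Let $Q=\sum_iz_iQ_i$ and $R=I-Q$. Then
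\[
R=\Bigl(1-\sum_X\lambda_X\Bigr)I+\sum_X\lambda_XR_X,\qquad\text{where}\quad R_X=I-\sum_{i\in O(X)}(n_i-M)Q_i .
\]
The sets $A$ belonging to options of $X$ are disjoint. So each $\one_A$ is an eigenvector of $R_X$ with eigenvalue $M/|A|$, and $R_X$ is the identity on the orthogonal complement of these vectors. Hence $R_X$ and $R$ are positive definite, and $R_X^{-1}\preceq I+\frac1M\sum_A\one_A\one_A\tp$. Consequently, every $B\subseteq C$ with $|B|\ge M$ satisfies
\[
u_B\tp R_X^{-1}u_B\le\frac1{|B|}+\frac1M\sum_A\Bigl(\frac{|A\cap B|}{|B|}\Bigr)^2\le\frac2M .
\]
The same bound holds with $I$ in place of $R_X$. Since $u\tp R^{-1}u=\max_y(2u\cdot y-y\tp Ry)$ is a convex function of $R$, we obtain
\begin{equation}\label{short}
\|R^{-1/2}u_B\|^2\le2/M\qquad\text{whenever }|B|\ge M .
\end{equation}

\item As $z_i\le\lambda_Xn_i$ for $i\in O(X)$, we have $\tr Q=\sum_iz_i|\mathcal A_i|/n_i\le D$. Let $V$ be spanned by the eigenvectors of $Q$ with eigenvalue greater than $1/2$. Then $\dim V<2D$, so the symmetric operators on $V$ form a space of dimension $d\le2D^2-1$.

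For $A\in\mathcal A_i$ write $R^{-1/2}u_A=a_A+b_A$, with $a_A\in V$ and $b_A\perp V$. Both $V$ and $V^\perp$ are invariant under $R$, and the eigenvalues of $R$ on $V^\perp$ are at least $1/2$. Using this and \eqref{short},
\[
\|a_A\|^2\le\|a_A+b_A\|^2\le2/M\qquad\text{and}\qquad\|b_A\|^2\le2\|u_A\|^2=2/n_i .
\]
Now $R^{-1/2}Q_iR^{-1/2}=F_i+E_i$, where
\[
F_i=\sum_{A\in\mathcal A_i}a_Aa_A\tp,\qquad E_i=\sum_{A\in\mathcal A_i}\bigl((a_A+b_A)b_A\tp+b_Aa_A\tp\bigr).
\]
Thus $\|F_i\|\le2s/M$ and $\|E_i\|\le4s/\sqrt{Mn_i}$. Using $z_i\le\lambda_Xn_i$ again,
\[
\sum_iz_i\|E_i\|^2\le\sum_X\lambda_X\cdot m\cdot\frac{16s^2}{M}\le\frac{16ms^2}{M}.
\]

\item By Lemma~\ref{vector} below, we can select one option of each part so that the indicator vector $\zeta$ of the selection satisfies
\[
\Bigl\|\sum_i(\zeta_i-z_i)F_i\Bigr\|\le\frac{8D^2s}{M}\le\frac12,\qquad
\Bigl\|\sum_i(\zeta_i-z_i)E_i\Bigr\|^2\le\frac{64D^2ms^2}{M}=\frac14 .
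\]
The Frobenius norm bounds the operator norm, so $R^{-1/2}(\sum_i\zeta_iQ_i-Q)R^{-1/2}\preceq I$. Hence $\sum_i\zeta_iQ_i\preceq Q+R=I$, which is \eqref{goal}.\qedhere
\end{steps}
\end{proof}

It remains to prove the lemma used in Step~5. It is a randomized form of the linear dependence argument of Beck and Fiala \cite{BF}; see Bansal \cite{Ban} for much more general results of this kind.

\begin{lem}\label{vector}
Let a finite index set be divided into groups, and let the numbers $z_i\ge0$ sum to $1$ on each group. Let the vectors $F_i$ lie in a Euclidean space of dimension $d$ and have norm at most $\varphi$. Let the vectors $E_i$ lie in any Euclidean space. Then some $0,1$-vector $\zeta$, with exactly one $1$ in each group, satisfies
\[
\Bigl\|\sum_i(\zeta_i-z_i)F_i\Bigr\|\le2d\varphi\quad\text{and}\quad
\Bigl\|\sum_i(\zeta_i-z_i)E_i\Bigr\|^2\le2(d+1)\sum_iz_i\|E_i\|^2 .
\]
\end{lem}

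\begin{proof}
We move a vector $y$ at random, starting from $y=z$ and preserving its sum on each group. Call a group \emph{open} if $y$ has a coordinate in $(0,1)$ there; it then has at least two such coordinates.

If more than $d$ groups are open, take two such coordinates from each of $d+1$ open groups. Some nonzero vector $h$ supported on these coordinates sums to zero on each group and has $\sum_ih_iF_i=0$. If between $1$ and $d$ groups are open, let $h$ be $1$ and $-1$ on two such coordinates of one open group, and $0$ elsewhere. In either case take the largest $a,b>0$ for which $y+ah$ and $y-bh$ lie in the unit cube. Move to one of these two points, with probabilities making the expected move zero.

Each move makes a further coordinate integral, so the process ends at a $0,1$-vector $\zeta$. The sum $\sum_iy_iF_i$ does not change until at most $d$ groups are open. After that, each of these groups changes it by at most $2\varphi$ in total. So the first inequality always holds.

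The moves $\Delta^1,\Delta^2,\dots$ are martingale differences, each with at most $2(d+1)$ nonzero coordinates. By their orthogonality and the Cauchy--Schwarz inequality,
\[
\mathbb E\Bigl\|\sum_i(\zeta_i-z_i)E_i\Bigr\|^2=\sum_t\mathbb E\Bigl\|\sum_i\Delta^t_iE_i\Bigr\|^2
\le2(d+1)\sum_i\|E_i\|^2\sum_t\mathbb E(\Delta^t_i)^2 .
\]
Finally $\sum_t\mathbb E(\Delta^t_i)^2=\mathbb E(\zeta_i-z_i)^2\le z_i$. So some outcome satisfies the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If all lists have size at least $\gamma_s(k+\beta_s)$, then $\nu(X)\ge k+\beta_s$ for every part $X$, by \eqref{nuX}. So Theorem~\ref{round} gives a coloring.

For the lower bound, let $l=\ch(K_{s*k})$, and let $x$ be a vertex of $P_s$ with $\nu(x)=1/\gamma_s$. Identify each part with $[s]$. For each $S$, take $\lceil lx_S\rceil$ colors that have type $S$ in every part. All lists have size at least $l$, so there is a coloring. The types of the colors used on the $k$ parts form a packing of $k$ covers. Since $x$ has at most $s$ nonzero coordinates,
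\[
k\le\nu(\lceil lx\rceil)\le l/\gamma_s+s .\qedhere
\]
\end{proof}

\section{Exact values}

By Theorem~\ref{round} and Lemma~\ref{values}, almost every part of a large counterexample to Theorem~\ref{exact} must carry lists close to those of Example~\ref{ex}. Such parts can be colored without any loss by means of Theorem~\ref{matroid}.

\begin{proof}[Proof of Theorem \ref{exact}]
Fix $s\in\{4,5,6\}$, and put $\gamma=2-2/s$ and $l=l(s,k)=\gamma k+O(1)$. Let $G$ be a complete $k$-partite graph on $n\le sk$ vertices; if $s=6$, let $G=K_{6*k}$. By Example~\ref{ex} it suffices to show that $\ch(G)\le l$ when $k$ is large. Suppose instead that there is a sequence of counterexamples $(G,L)$ with $k\to\infty$. Asymptotic notation refers to this sequence, and is uniform over the parts concerned.

\begin{steps}
\item We may assume that all lists have size $l$, that $|C|=O(k)$, and that
\begin{equation}\label{nocommon}
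\text{no part of size $s$ has a color common to all its lists.}
\end{equation}
To see this, start with an assignment given by Lemma~\ref{pot}. While some part violates \eqref{nocommon}, delete that part and delete the common color from all lists. Suppose this stops after $j$ deletions. The remaining graph is not colorable, and its lists have size at least $l-j\ge l-k\ge(k-1)/2$. So it has more than $(k-1)/2$ vertices, and hence $k-j=\Omega(k)$. It has at most $s(k-j)$ vertices, and $l-j\ge l(s,k-j)$. Now shrink the lists to size $l(s,k-j)$ and rename.

\item Put $c(X)=l/\nu(X)$, so that $c(X)\le\gamma_{|X|}$ by \eqref{nuX}. We show that
\begin{equation}\label{cost}
\sum_Xc(X)\ge(\gamma-o(1))k .
\end{equation}
Let $t=\lfloor\log\log k\rfloor$. Color the parts with more than $t$ vertices one at a time. Within a part, repeatedly apply an unused color that lies in the most lists of its uncolored vertices. While fewer than $k/4$ colors have been used, each list has at least $k$ unused colors out of $O(k)$. So each new color takes at least a fixed fraction of the uncolored vertices of the part. Thus a part $X$ uses $O(\log|X|)$ colors. The total is $O(k\log t/t)$, which is indeed less than $k/4$.

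Delete these colors from the lists of the remaining parts. For each remaining part $X$ this lowers $\nu(X)$ by $O(k\log t/t)$. Both this loss and $\beta_t$ are $o(\nu(X))$, because $\nu(X)\ge l/(1+\ln t)$. The remaining parts cannot be colored, so Theorem~\ref{round} gives $\sum_X1/\nu(X)\ge1-o(1)$. This is \eqref{cost}. We now discard the partial coloring.

\item All but $o(k)$ parts $X$ have $|X|=s$ and $c(X)=\gamma-o(1)$. For $s=6$ this follows from \eqref{cost} and $c(X)\le\gamma$. For $s\in\{4,5\}$ we have $\gamma=(s+11)/10$, so \eqref{cost} gives
\[
\frac{sk-n}{10}+\sum_X\Bigl(\frac{|X|+11}{10}-c(X)\Bigr)=o(k).
\]
All terms on the left are nonnegative, by Lemma~\ref{values}(b). That lemma and the bound $\gamma_r\le1+\ln r$ also show that the term of $X$ is at least a fixed positive multiple of $|X|$ when $|X|\notin\{4,5\}$. So such parts contain $o(k)$ vertices in all. The other $k-o(k)$ parts have size $4$ or $5$ and contain $sk-o(k)$ vertices. Hence all but $o(k)$ of them have size $s$, and the assertion follows.

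Call the parts just found \emph{typical}. For $v$ in a typical part $X$, let $A_v$ be the set of colors of type $X-v$ in $X$, and put $A(X)=\bigcup_{v\in X}A_v$. The vector $x^X/l$ dominates a convex combination of vertices of $P_s$, and $\nu(x^X/l)=1/\gamma+o(1)$. By the concavity of $\nu$ and Lemma~\ref{values}(a), the coefficient of $x^*$ in this combination is $1-o(1)$. Therefore
\begin{equation}\label{classes}
|A_v|\ge(1-o(1))\frac{l}{s-1}=\Bigl(\frac2s-o(1)\Bigr)k\qquad\text{for all }v\in X .
\end{equation}

\item Since $n\le sk$, the parts that are not typical contain $o(k)$ vertices. Color them greedily from a set $B$ of $o(k)$ colors. The typical parts cannot be colored from $C\smallsetminus B$. Claim~\ref{cl} below, applied to $C\smallsetminus B$, gives a set $W$ such that $W_0=W\cup B$ has size at most $(2+o(1))k$ and contains $A(X)$ for $k-o(k)$ typical parts $X$. Call these parts \emph{regular} and all other parts \emph{irregular}. Again discard the partial coloring.

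Let $Z\subseteq W_0$ be the set of colors that belong to $A(X)$ for at least $k/2$ regular parts $X$. By \eqref{classes}, every regular $X$ has $|W_0\smallsetminus A(X)|=o(k)$. On the other hand, each color of $W_0\smallsetminus Z$ is missing from $A(X)$ for at least $k/3$ regular parts. Double counting gives $|W_0\smallsetminus Z|=o(k)$. So $|Z|=(2+o(1))k$, and for regular parts \eqref{classes} remains true with $A_v\cap Z$ in place of $A_v$.

\item We now construct an $L$-coloring of $G$. Put $d=\max\{0,2k-|Z|\}=o(k)$. By \eqref{nocommon}, the union $U$ of the lists on a regular part satisfies
\[
(s-1)|U|\ge sl>(s-1)(2k-1).
\]
So $|U|\ge2k$, and $U$ has at least $d$ colors outside $Z$. Color $d$ regular parts $X$ in turn as follows. Choose an unused color outside $Z$ that lies in the list of some $v\in X$, and give it to $v$. Give $X-v$ an unused color from $A_v\cap Z$. This step uses $d$ colors of $Z$.

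\item Let $q=o(k)$ be the number of irregular parts. They contain at most $sq$ vertices, so only $o(k)$ colors are in use throughout this step. Color each irregular part $Y$ in turn. First go through its vertices, giving a vertex an unused color outside $Z$ whenever its list has one. Let $Y'$ be the set of vertices that remain.

Each list on $Y'$ has $l-o(k)$ unused colors in $Z$. So it misses at most a fraction $1/s+o(1)<1/(s-1)$ of the unused colors of $Z$. If $Y'\ne\emptyset$, then some unused color of $Z$ is missing from fewer than $|Y'|/(s-1)$ of these lists, and hence from at most $(|Y|-1)/(s-1)$ of them. Apply this color wherever possible on $Y'$, and finish $Y'$ greedily. Thus $Y$ takes at most $1+(|Y|-1)/(s-1)$ colors of $Z$. Summing over $Y$, this step uses at most $q+(sq-q)/(s-1)=2q$ colors of $Z$.

\item There remain $k'=k-d-q$ regular parts. The set $Z'$ of unused colors of $Z$ satisfies $|Z'|\ge|Z|-d-2q\ge2k'$. Suppose the remaining parts cannot be colored from $Z'$. By Claim~\ref{cl}, some $W\subseteq Z'$ with $|W|<2k'$ contains $A(X)\cap Z'$ for $k-o(k)$ of them. Choose $\alpha\in Z'\smallsetminus W$. Then $\alpha\in A(X)$ for only $o(k)$ regular parts $X$, contrary to the definition of $Z$. So $G$ is $L$-colorable, a contradiction.
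\end{steps}

We finish with the claim used in Steps 4 and 7.

\begin{claim}\label{cl}
Let $\mathcal T$ be a set of typical parts, and let $Z$ be a set of colors with $|A_v\cap Z|\ge(2/s-o(1))k$ for all $v\in X\in\mathcal T$. If the parts in $\mathcal T$ cannot be colored from $Z$, then some $W\subseteq Z$ with $|W|<2|\mathcal T|$ contains $A(X)\cap Z$ for at least $k-o(k)$ parts $X\in\mathcal T$.
\end{claim}

\begin{proof}
For $X\in\mathcal T$, consider the matroid of rank $2$ on $Z$ whose parallel classes are the sets $A_v\cap Z$ with $v\in X$, all other colors being loops. Let $r_X$ be its rank function. The types of the two colors in any base cover $X$. So these matroids do not have pairwise disjoint bases, and Theorem~\ref{matroid} gives $W\subseteq Z$ with
\[
|W|<\sum_{X\in\mathcal T}\bigl(2-r_X(Z\smallsetminus W)\bigr)\le|\mathcal T|+h\le2|\mathcal T|,
\]
where $h$ is the number of $X\in\mathcal T$ with $A(X)\cap Z\subseteq W$. Some term of the sum is positive, so $W$ contains $s-1$ parallel classes of one matroid. Hence $|W|>k\ge|\mathcal T|$, and so $h>0$. This in turn gives $|W|\ge(2-o(1))k$, and then $h>|W|-k\ge k-o(k)$.
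\end{proof}

This completes the proof of Theorem~\ref{exact}.
\end{proof}

\section{Parts of size at least seven}

The example for $s=15$ in \cite{KSW} forces three colors on every part. The same idea works from $s=7$ on if one uses more economical set systems. In dual form, those below are coverings of pairs by few blocks, a subject treated in depth by Mills \cite{Mills}.

\begin{thm}
If $s\ge7$, then $\ch(K_{s*k})>l(s,k)$ for infinitely many $k$.
\end{thm}

\begin{proof}
Take $N$ pairwise intersecting nonempty subsets of $[s]$, with repetition allowed, such that each point lies in at most $\Delta$ of them. Regard these sets as colors, and give the $j$-th vertex of each part the colors that do not contain $j$. Any two colors are both absent from some list, so each part needs three colors. Hence
\begin{equation}\label{three}
\ch(K_{s*k})>N-\Delta\qquad\text{whenever }3k>N .
\end{equation}

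Let $u\ge1$. For $7\le s\le10$, take $3u+2$ copies of each of $135$, $146$, $236$ and $245$, together with the sets in the following table.
\[
\begin{array}{c|l|ccc}
s&\text{further sets}&N&N-\Delta&k\\\hline
7&3u+2\text{ copies each of }127,\ 347,\ 567&21u+14&12u+8&7u+5\\\hline
8&2u+2\text{ copies of }127,\ \ 2u\text{ copies of }128,&24u+14&14u+8&8u+5\\
&4u+2\text{ copies each of }3478,\ 5678&&&\\\hline
9,10&6u+4\text{ copies each of }1278,\ 3479,\ 5689&30u+20&18u+12&10u+7
\end{array}
\]
In each row the sets are pairwise intersecting, $3k=N+1$ and $N-\Delta\ge l(s,k)$. So \eqref{three} applies.

For $s=11$, add one of the points $8,9,10,11$ to each line of the Fano plane on $[7]$, using each new point at most twice, and include the set $\{8,9,10,11\}$. This gives $N=8$ and $\Delta=3$. For $s\ge12$, the dual of the affine plane of order $3$ gives $N=9$ and $\Delta=3$. Taking many copies of these systems, \eqref{three} and Theorem~\ref{main} show that $\gamma_{11}\ge15/8$, and that $\gamma_s\ge2$ for $s\ge12$. Both bounds exceed $2-2/s$, so in these cases $\ch(K_{s*k})>l(s,k)$ for all large $k$.
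\end{proof}

Consequently the question of \cite{KSW} remains open only for $s\in\{5,6\}$ and $k<k_0$. For the first constant not evaluated here, the bounds above give $12/7\le\gamma_7\le7/4$.

\end{document}
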